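\documentclass{article}
\usepackage{amsmath,amssymb}
\def\n{\noindent}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\G{\Gamma}
\def\GL{\mathbf{GL}}
\def\Gal{\operatorname{Gal}}
\def\Ker{\operatorname{Ker}}
\def\ind{\mathrm{ind}}
\begin{document}

\title{The obstructions to independence for a family of $\ell$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be a number field and $\G_k$ its absolute Galois group. The cohomology of a $k$-variety provides one representation $\rho_\ell$ of $\G_k$ for each prime $\ell$. To recover the image of $\rho=(\rho_\ell)$ from the images of the $\rho_\ell$, one wants it to be their product, at least after a finite extension of $k$. The family is then called \emph{almost independent}.

Serre's criterion [Se 13, th.~1] guarantees this under two hypotheses. The images must be subquotients of $\GL_n(\Z_\ell)$ for a fixed $n$. After a finite extension, there must also be a finite set $S$ of places such that the inertia group $I_v$ at a place of residue characteristic $p_v\ne\ell$ satisfies:

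(ST1) $\rho_\ell(I_v)=1$ if $v\notin S$;

(ST2) $\rho_\ell(I_v)$ is a pro-$\ell$-group if $v\in S$.

The purpose of this paper is to replace this by a \emph{necessary and sufficient} condition, valid over any field and with no hypothesis on ramification. A bounded family can fail to be almost independent in exactly three ways (Theorem 1). The extensions that may be needed to make it independent are exactly those cut out by countably many Artin representations of bounded degree (Theorem 2).

Over number fields this gives three refinements of Serre's criterion. The first two hold over all finitely generated fields of characteristic $0$.

a) If (ST2) is dropped, the only obstruction is a $\Z_p$-extension, as in the counterexample of [Se 13, 3.4] (Theorem 3).

b) It suffices to replace (ST2) by a bound on the exponent of wild inertia. A \emph{single} finite extension then makes all the families with the given bounds independent (Theorem 4). The images need not be Lie groups.

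c) If the set $S$ in (ST1) and (ST2) is allowed to be infinite, independence is reached over an abelian extension of a field whose degree is bounded in terms of $k$ and $n$ only (Theorem 5).

Several extensions of Serre's work are known. Gajda and Petersen [GP 13] treated finitely generated fields of characteristic $0$, by reduction to a closed point. B\"ockle, Gajda and Petersen [BGP 18], and Cadoret and Tamagawa [CT 19], treated geometric fundamental groups in any characteristic. These criteria are sufficient conditions for a given family. Petersen [Pe 16] showed that the images arising from a smooth projective variety have pairwise no common simple quotient over a suitable abelian extension of a finite extension; Lemma 5 below is in the same spirit. We borrow the overall method from [Se 13], the use of the Katz--Lang theorem from [GP 13], and the use of the Larsen--Pink theorem from [BGP 18].

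The theorems are stated in \S2 and proved in \S\S8--9. The necessary facts on fields and on linear groups are collected in \S\S4--6. The main new argument is in \S7.

\section*{\S1. The entanglement group.}

Groups are profinite, subgroups are closed, homomorphisms are continuous, and ``generated'' is meant topologically. Characters take their values in $\Q/\Z$.

Let $L$ be a non-empty set of primes, and let $\rho_\ell:\G\to G_\ell$ $(\ell\in L)$ be surjective homomorphisms. The family is \emph{independent} on a subgroup $U$ if $\rho(U)=\prod\rho_\ell(U)$, and \emph{almost independent} if this holds for some open $U$. When we restrict the family to $U$, we replace $G_\ell$ by $\rho_\ell(U)$. A \emph{quotient family} is obtained by replacing each $G_\ell$ by a quotient.

As in [Se 13, \S1], put $N'_\ell=\bigcap_{\ell'\neq\ell}\Ker\rho_{\ell'}$, and let $\G'$ be the normal subgroup generated by the $N'_\ell$. It contains $\Ker\rho$, and $\rho(\G')=\prod\rho_\ell(N'_\ell)$. It is therefore the largest subgroup on which the family is independent. Put
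$$E=\G/\G',\qquad E_\ell=G_\ell/\rho_\ell(N'_\ell).$$
We call $E$ the \emph{entanglement group}. The family is almost independent if and only if $E$ is finite. If $\G=\G_k$, we write $k_\ell$ and $k^{\ind}$ for the fixed fields of $\Ker\rho_\ell$ and $\G'$, so that $E=\Gal(k^{\ind}/k)$.

We say that a family is \emph{tied} if $N'_\ell=1$ for all $\ell$. In that case $E=\G$, and the restriction of the family to any subgroup is again tied. A homomorphism defined on $\G$ \emph{belongs to $\ell$} if it factors through $\rho_\ell$.

\medskip
\n{\bf Lemma 1.} a) \emph{The family $E\to E_\ell$ is tied.}

b) \emph{Almost independence passes to quotient families and to open subgroups.}

c) \emph{A homomorphism belonging to two distinct primes factors through $E$. So does each term of a finite sum $\sum\chi_\ell=0$, where $\chi_\ell$ is a character belonging to $\ell$.}

\n\emph{Proof.} a) Suppose that $\gamma\in\G$ has trivial image in $E_{\ell'}$ for all $\ell'\ne\ell$. Some $\gamma'\in\G'$ has the same image as $\gamma$ in all these $G_{\ell'}$. Then $\gamma\in\gamma'N'_\ell\subset\G'$.

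b) The first assertion is clear. If $U$ and $\G'$ are open, then $\rho(U\cap\G')$ is open in $\prod\rho_\ell(\G')$, so it contains an open subgroup of the form $\prod V_\ell$. The family is independent on the inverse image of this subgroup in $U\cap\G'$.

c) In both cases the homomorphism is trivial on every $N'_{\ell'}$.

\section*{\S2. Statement of the theorems.}

\n 2.1. \emph{Bounded families.} For $n\geq1$, consider the condition:

(B$_n$) \emph{Each $G_\ell$ has an open normal pro-$\ell$-subgroup $P_\ell$ such that $G_\ell/P_\ell$ is a quotient of a finite subgroup of $\GL_n(\overline{\F}_\ell)$.}

\n The family is \emph{bounded} if (B$_n$) holds for some $n$. Nothing is assumed on the size of $P_\ell$. Compact subgroups of $\GL_n(\overline{\Q}_\ell)$ are allowed, for example. Serre's condition is stronger:

(B$^0_n$) \emph{Each $G_\ell$ is a subquotient of $\GL_n(\Z_\ell)$.}

\n Both conditions pass to subgroups and to quotient families.

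\medskip
\n 2.2. \emph{The three obstructions.} Let $U$ be an open subgroup of $\G$, and restrict the family to $U$. By a \emph{relation} we mean an equation $\chi_1+\dots+\chi_r=0$ in which the $\chi_i$ are characters of $U$ of one and the same prime order, $\chi_i$ belongs to $\ell_i$, and the $\ell_i$ are distinct. The order may vary from one relation to another. Consider the following properties of $U$:

(O1) \emph{There are infinitely many open normal subgroups $V$ of $U$ such that $U/V$ is simple non-abelian and $U\to U/V$ belongs to at least two primes.}

(O2) \emph{Infinitely many characters of $U$ occur in relations.}

(O3) \emph{There are a prime $p$ and a surjection $\psi:U\to\Z_p$ such that, for each $j$, the reduction of $\psi$ modulo $p^j$ belongs to infinitely many primes.}

\medskip
\n{\bf Theorem 1.} \emph{Let $\G$ be any profinite group. A bounded family is almost independent if and only if no open subgroup of $\G$ has one of the properties} (O1), (O2), (O3).

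\medskip
\n 2.3. \emph{The possible entanglement groups.} Following [Se 13], a finite group has property (Jor$_m$) if it has an abelian normal subgroup of index $\le m$.

\medskip
\n{\bf Theorem 2.} \emph{For each $n$ there is an integer $m$ such that, under} (B$_n$), \emph{the group $E$ embeds in a countable product of finite groups with property} (Jor$_m$). \emph{Conversely, for any $m$, each quotient of $\G$ which embeds in such a product is the entanglement group of a family satisfying} (B$^0_m$).

\medskip
\n 2.4. \emph{Dropping} (ST2). Let $k$ be a finitely generated extension of $\Q$, and $k_0$ the algebraic closure of $\Q$ in $k$. Let $X$ be an integral scheme with function field $k$, which is smooth, separated and of finite type over the ring of integers of $k_0$. Let $S$ be the finite set of non-archimedean places of $k_0$ at which the fibre of $X$ is empty. We take $\G=\G_k$ and consider the condition:

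(NR) \emph{Each $\rho_\ell$ factors through $\pi_1(X[1/\ell])$.}

\n For a number field this is (ST1).

\medskip
\n{\bf Theorem 3.} \emph{Suppose that the family is bounded and satisfies} (NR).

a) \emph{The group $E$ has an open subgroup isomorphic to a finite product of groups $\Z_p$, each $p$ being the residue characteristic of a place of $S$.}

b) \emph{The family fails to be almost independent if and only if some finite extension $k'$ of $k$ has a $\Z_p$-extension each of whose finite layers lies in $k'k_\ell$ for infinitely many $\ell$.}

\medskip
For each $v\in S$, choose a discrete rank one valuation $w$ of $k$ above $v$, and an inertia group $I_w\subset\G_k$. Let $W_v$ be its wild inertia subgroup, that is, its $p_v$-Sylow subgroup. For $e\ge1$, consider the condition:

(T$_e$) \emph{For $v\in S$ and $\ell\ne p_v$, the exponent of $\rho_\ell(W_v)$ divides $e$.}

\medskip
\n{\bf Theorem 4.} \emph{Fix $X$, the valuations $w$, and the integers $n$ and $e$. There is a finite Galois extension $k^*/k$, unramified over $X$, over which every family satisfying} (B$_n$), (NR) \emph{and} (T$_e$) \emph{is independent.}

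\emph{More precisely, let $\Omega_\ell$ be the compositum of the fields $k_\ell$ of all these families. Then the fields $k^*\Omega_\ell$ are linearly disjoint over $k^*$.}

\medskip
Since (ST2) implies (T$_1$), this contains Serre's theorem.

\medskip
\n 2.5. \emph{Dropping} (ST1). Let $k$ be a number field and $S$ a finite set of non-archimedean places. We now allow infinitely many ramified places, and assume nothing at $S$:

(ST$_\infty$) \emph{For $v\notin S$ and $\ell\ne p_v$, the group $\rho_\ell(I_v)$ is pro-$\ell$.}

\medskip
\n{\bf Theorem 5.} \emph{There is a constant $C(k,S,n)$ such that, for every family satisfying} (B$^0_n$) \emph{and} (ST$_\infty$), \emph{the group $E$ has an abelian normal subgroup of index $\le C(k,S,n)$.}

\medskip
\n[A family satisfying (ST1) and (ST2) satisfies (ST$_\infty$) with $S=\varnothing$, whatever its bad places may be.]

\section*{\S3. Examples and counterexamples.}

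\n 3.1. \emph{Abelian varieties.} The Tate modules of a semistable abelian variety of dimension $g$ over a number field $k$ satisfy (ST$_\infty$) with $S=\varnothing$ ([SGA 7, IX]). Hence $k^{\ind}$ is an abelian extension of a field of degree $\le C(k,\varnothing,2g)$ over $k$. This bound involves neither the height nor the conductor.

\medskip
\n 3.2. \emph{Modular forms of all weights.} Let $N$ be squarefree. Let $K_\ell/\Q$ be the field cut out by the $\overline{\Q}_\ell$-representations of all newforms of weight $\ge2$ whose level divides $N\ell^a$ for some $a$. At a prime $p\ne\ell$, these representations are unramified if $p\nmid N$. If $p\mid N$ they have conductor exponent $\le1$ by [Ca 86], so they are tame. By Theorem 4, the $K_\ell$ become linearly disjoint over a number field depending only on $N$.

\medskip
\n 3.3. \emph{Fundamental groups.} Let $Y$ be a smooth projective geometrically connected curve over a number field $k$, with Jacobian $J$. Let $\Pi_\ell$ be the maximal pro-$\ell$ quotient of $\pi_1(Y_{\overline k})$. \emph{The outer actions $\G_k\to\operatorname{Out}(\Pi_\ell)$ are almost independent.}

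Indeed, the kernel of $\operatorname{Out}(\Pi_\ell)\to\operatorname{Aut}(J[\ell])$ is pro-$\ell$ ([DSMS 99, chap.~5]), so the family is bounded. Condition (NR) follows from good reduction ([SGA 1, X]). By semistable reduction, an open subgroup of $W_v$ acts trivially on all the $J[\ell]$ with $\ell\ne p_v$. Its image in $\operatorname{Out}(\Pi_\ell)$ is both pro-$p_v$ and pro-$\ell$, hence trivial. This gives (T$_e$) for some $e$.

\medskip
\n 3.4. \emph{None of the three obstructions can be omitted.} Take $k=\Q$. Choose an infinite sequence of linearly disjoint Galois extensions with the same group $G$. Assign each of them, as $k_\ell$, to two primes $\ell$, all these primes being distinct.

If $G=A_5$, then (O1) holds. For any open $U$, almost all the $\rho_\ell(U)$ are equal to $A_5$, so (O2) and (O3) never hold. If $G=\Z/2\Z$, only (O2) occurs. Finally, if the $k_\ell$ are the successive layers of the $\Z_p$-extension of $\Q$, as in [Se 13, 3.4], only (O3) occurs. This last family also shows that (T$_e$) cannot be removed from Theorem 4.

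\medskip
\n 3.5. \emph{The dimension cannot be allowed to grow.} Let $(n_\ell)$ be any unbounded family of positive integers. Let $k$ be a number field with an infinite class field tower $K_1\subset K_2\subset\cdots$ ([GS 64]). Choose distinct primes $\ell_i$ with $n_{\ell_i}\ge[K_i:k]$, and take for $\rho_{\ell_i}$ the regular representation of $\Gal(K_i/k)$ over $\Z_{\ell_i}$. Then $k^{\ind}=\bigcup K_i$ is infinite over $k$. Yet the family is everywhere unramified, and the Hermite--Minkowski theorem and class field theory exclude (O1), (O2) and (O3).

\medskip
\n 3.6. \emph{In Theorem 5, the group $E$ may be infinite.} Choose distinct odd primes $\ell_1,p_1,\ell_2,p_2,\dots$ with $p_i\equiv1\pmod{\ell_i}$. Take for both $\rho_{\ell_i}$ and $\rho_{p_i}$ the same character of $\G_\Q$, of conductor $p_i$ and order $\ell_i$. Then (B$^0_1$) and (ST$_\infty$) hold with $S=\varnothing$, and so does (O2).

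\medskip
\n\emph{Problem.} Consider a family which satisfies (ST1) and whose Frobenius elements have rational characteristic polynomials independent of $\ell$. By Theorem 3, only (O3) could prevent it from being almost independent. Can this happen? We do not settle this question.

\section*{\S4. Products of simple groups.}

Call a group \emph{semisimple} if it is a product of finite simple groups, cyclic factors of prime order being allowed. We use the following standard facts (cf.\ [RZ 10, chap.~8]).

A semisimple group has the form $T\times A$, where $T$ is a product of non-abelian simple groups, and $A$ is abelian with its $p$-Sylow subgroup killed by $p$ for every $p$. Its normal subgroups are the groups $T'\times A'$, where $T'$ is a partial product of $T$ and $A'$ is a subgroup of $A$. They are direct factors. In particular, normal subgroups and quotients of semisimple groups are semisimple.

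Let $\Phi(G)$ be the intersection of the kernels of the finite simple quotients of $G$. Then $G/\Phi(G)$ is the largest semisimple quotient of $G$. It follows that subdirect products of semisimple groups are semisimple, that $\Phi$ commutes with surjections, and that $\Phi(N)\subset\Phi(G)$ for $N$ normal in $G$. We write $\Phi^t$ for the $t$-th iterate of $\Phi$.

Let $G(d)$ be the intersection of the open normal subgroups of $G$ of index $\le d$. The group $G/G(d)$ embeds in a product of groups of order $\le d$. Hence:

(4.1) \emph{Every simple quotient of a subgroup of $G/G(d)$ has order $\le d$.}

(4.2) \emph{If $2^t\ge d$, then $\Phi^t(G)\subset G(d)$.}

A group is \emph{small} if it has finitely many open subgroups of each index. This property passes to quotients and to open subgroups.

\medskip
\n{\bf Lemma 2.} \emph{A small quotient $Q$ of $G/G(d)$ is finite.}

\n\emph{Proof.} If $\Phi^i(Q)$ is open, it is small, so by (4.1) it has only finitely many simple quotients. Then $\Phi^{i+1}(Q)$ is open. Thus all the $\Phi^i(Q)$ are open, and one of them is trivial by (4.2).

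\section*{\S5. A finiteness theorem for finitely generated fields.}

We keep the notation of 2.4, and use two known results.

(5.1) \emph{The group $\pi_1(X)$ is small.} This is the Hermite--Minkowski theorem for arithmetic schemes, due to Faltings and to Harada and Hiranouchi [HH 09].

(5.2) \emph{If $Y$ is a smooth geometrically connected variety over a number field, the image of its geometric fundamental group in $\pi_1(Y)^{\mathrm{ab}}$ is finite} (Katz and Lang [KL 81, th.~1]).

\medskip
\n{\bf Theorem 6.} \emph{Let $Q=\Gal(K/k)$ be a quotient of $\pi_1(X)$ in which $\G_k(d)$ has abelian image, for some $d$.}

a) \emph{The group $Q$ has an open subgroup isomorphic to a finite product of groups $\Z_{p_v}$, with $v\in S$.}

b) \emph{If the image in $Q$ of each $W_v$ has finite exponent, then $Q$ is finite.}

\n\emph{Proof.} The image $A$ of $\G_k(d)$ is open in $Q$, by (5.1) and Lemma 2. Let $k_1$ be its fixed field, and let $F_1$ and $F$ be the algebraic closures of $\Q$ in $k_1$ and $K$. Apply (5.2) to the normalization in $k_1$ of the generic fibre of $X$. It shows that the surjection $A\to\Gal(F/F_1)$ has finite kernel. So $Q$ and $\Gal(F/F_1)$ have isomorphic open subgroups.

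The Galois extension $F/k_0$ is unramified at each $v\notin S$. Indeed, a generic point of the fibre of $X$ at $v$ defines a valuation of $k$ which has ramification index $1$ over $v$ and is unramified in $K$. By class field theory, the wild inertia groups of the abelian extension $F/F_1$ at the places above $S$ are finitely generated $\Z_{p_v}$-modules, and together they generate an open subgroup. This proves a).

Let $v\in S$. The fixed field of $I_w$ has the same value group as $k$. Its intersection with $\overline\Q$ therefore has finite ramification index over $v$. This means that the image of $I_w$ in $\G_{k_0}$ is open in an inertia group at $v$, so the image of $W_v$ is open in a wild inertia group at $v$. Under the hypothesis of b), the wild inertia groups of $F/k_0$ above $v$, which are conjugate, thus have finite exponent. Those of $F/F_1$ are then finite, and so is $\Gal(F/F_1)$.

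\section*{\S6. Linear groups in characteristic $\ell$.}

\n 6.1. \emph{A bound on ranks.}

\n{\bf Lemma 3.} \emph{Let $H$ be a subquotient of a finite subgroup of $\GL_n(\overline\F_\ell)$.}

a) \emph{If $H\simeq(\Z/q\Z)^s$, with $q$ a prime $\ne\ell$, then $s\le n^2$.}

b) \emph{If $H$ is a product of $s$ non-abelian simple groups of order $\le c$, then $s\le cn^2$.}

\n\emph{Proof.} In a), $H$ is a quotient of a finite $q$-subgroup of $\GL_n(\overline\F_\ell)$. Such a subgroup is monomial. Its diagonal part is generated by $n$ elements, and its image in the symmetric group by at most $\log_2 n!\le n^2-n$ elements. In b), each factor contains an element of prime order $q\le c$ with $q\ne\ell$, and we apply a) for each $q$.

\medskip
\n 6.2. \emph{Groups of type $\ell$.} Only finitely many non-abelian finite simple groups are of Lie type in two different characteristics ([GLS 98, \S2.2]; this goes back to Artin). Call them \emph{ambiguous}. Let $\Sigma_\ell$ be the set of non-abelian simple groups of Lie type in characteristic $\ell$ which are not ambiguous. The sets $\Sigma_\ell$ are pairwise disjoint.

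A group $G$ is \emph{of type $\ell$} if it has normal subgroups $P\subset Z$ such that $P$ is pro-$\ell$, $Z/P$ is central in $G/P$, and $G/Z$ is a product, possibly infinite, of groups in $\Sigma_\ell$.

By \S4, this property passes to normal subgroups and to quotients. It also passes to arbitrary subdirect products $G\subset\prod G_\alpha$: take $P=G\cap\prod P_\alpha$ and $Z=G\cap\prod Z_\alpha$. This last fact is the source of the uniformity in Theorem 4.

\medskip
\n 6.3. \emph{The theorem of Larsen and Pink.} According to [LP 11, th.~0.2], there is a constant $J(n)$, independent of $\ell$, with the following property. Every finite subgroup $G$ of $\GL_n(\overline\F_\ell)$ has normal subgroups $H_3\subset H_2\subset H_1$ such that $(G:H_1)\le J(n)$, $H_1/H_2$ is a product of simple groups of Lie type in characteristic $\ell$, $H_2/H_3$ is abelian of order prime to $\ell$, and $H_3$ is an $\ell$-group.

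\medskip
\n{\bf Lemma 4.} \emph{There is an integer $d=d(n)$ such that every group $G_\ell$ as in} (B$_n$) \emph{has a normal subgroup of type $\ell$ and of index $\le d$.}

\n\emph{Proof.} The conclusion is stable under quotients, and under extensions with pro-$\ell$ kernel. So it suffices to treat a finite subgroup $G$ of $\GL_n(\overline\F_\ell)$ acting semisimply. Then $H_3=1$.

By Lemma 3, the product of the ambiguous factors of $H_1/H_2$ has order bounded in terms of $n$. The inverse image $H$ of the product of the other factors is thus a normal subgroup of $G$ of bounded index. Since $G$ permutes the common eigenspaces of $H_2$, the centralizer $C$ of $H_2$ has index $\le n!$. The group $H\cap C$ is as required.

\medskip
\n{\bf Lemma 5.} \emph{Let $H$ be a subgroup of $\G$ such that $\rho_\ell(H)$ is of type $\ell$ for every $\ell$. Then the image of $H$ in $E$ is abelian. Under} (B$_n$), \emph{the hypothesis holds for $H=\G(d)$, with $d=d(n)$.}

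\n\emph{Proof.} Write $D$ for the derived group. Let $G=\rho_\ell(H)$, with $P$ and $Z$ as in 6.2. Since $G/Z$ is perfect, $G/P$ is the product of $D(G/P)$ and the central subgroup $Z/P$. Hence $D(G/P)$ is perfect.

Let $T$ be a simple quotient of $D(G)$. If $P\cap D(G)$ has non-trivial image in $T$, then $T\simeq\Z/\ell\Z$. Otherwise $T$ is a quotient of $D(G/P)$. It is then non-abelian, hence a quotient of $G/Z$, and it lies in $\Sigma_\ell$.

Thus no two of the groups $\rho_\ell(D(H))$ have a common simple quotient. By [Se 13, lemme 2], which is a consequence of Goursat's lemma, this implies that the family is independent on $D(H)$. So $D(H)\subset\G'$.

Finally, $\rho_\ell(\G(d))$ is a normal subgroup of the group given by Lemma 4, so it is of type $\ell$.

\section*{\S7. Tied families.}

Consider the hypothesis:

(H) \emph{No open subgroup of $\G$ has property} (O1) \emph{or} (O2).

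\n It passes to open subgroups, to quotient families, and to the family $E\to E_\ell$. The same is true of the absence of (O3).

\medskip
\n 7.1. \emph{A lemma on quotient families.}

\n{\bf Lemma 6.} \emph{Suppose that the family is tied. Let $K_\ell$ be a normal subgroup of $G_\ell$, and put}
$$M=\Ker\Big(\G\to\prod_\ell G_\ell/K_\ell\Big),\qquad M_\ell=\Ker\Big(\G\to\prod_{\ell'\ne\ell}G_{\ell'}/K_{\ell'}\Big).$$
\emph{Let $U$ be the subgroup generated by the $M_\ell$. Then $U/M=\prod M_\ell/M$, and $U$ is open if the family $\G\to G_\ell/K_\ell$ is almost independent. Moreover:}

a) \emph{if the $K_\ell$ are abelian, $M$ is central in $U$;}

b) \emph{if each $K_\ell$ is central in $G_\ell$, then $U$ is central in $\G$;}

c) \emph{if the $K_\ell$ are semisimple, so are the $M_\ell$.}

\n\emph{Proof.} The first assertions are those of \S1, applied to the quotient family. Since the original family is tied, $M_\ell$ embeds in $\prod_{\ell'\ne\ell}K_{\ell'}$. In case a), each $M_\ell$ is therefore abelian, and it contains $M$. In case b), we have $[M_\ell,\G]\subset N'_\ell=1$. In case c), $M_\ell$ is a subdirect product of normal subgroups of the $K_{\ell'}$.

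\medskip
\n 7.2. \emph{Groups of bounded length.}

\n{\bf Lemma 7.} \emph{If} (H) \emph{holds and the $G_\ell$ are semisimple, the family is almost independent.}

\n\emph{Proof.} Passing to $E\to E_\ell$, we may suppose the family tied, and we must show that $\G$ is finite. The group $\G$ is semisimple, say $\G=T\times A$ as in \S4, and $G_\ell=\rho_\ell(T)\times\rho_\ell(A)$.

A simple factor of $T$ lies in no $N'_\ell$. So at least two of the $\rho_\ell$ are non-trivial on it, and the projection of $\G$ onto it belongs to these two primes. As (O1) fails, $T$ is finite.

Let $\chi$ be a character of prime order $p$ belonging to $\ell$. Since $A$ embeds in $\prod_{\ell'\ne\ell}\rho_{\ell'}(A)$, the character $\chi$ is a finite sum of characters belonging to other primes. Their $p$-primary components are killed by $p$, so $\chi$ occurs in a relation. As (O2) fails, there are only finitely many such $\chi$, as $p$ and $\ell$ vary. They generate the dual of $A$, so $A$ is finite.

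\medskip
\n{\bf Lemma 8.} \emph{If} (H) \emph{holds and there is a $t$ such that $\Phi^t(G_\ell)=1$ for all $\ell$, the family is almost independent.}

\n\emph{Proof.} We use induction on $t$, the case $t=1$ being Lemma 7. Again we may suppose the family tied, and we must show that $\G$ is finite.

Apply Lemma 6 with $K_\ell=\Phi^{t-1}(G_\ell)$. The group $U$ is open by induction, and the $M_\ell$ are semisimple. Hence $M$ and $U/M$ are semisimple, and $\Phi(U)\subset M$. Let $C$ be the centralizer of $M$ in $U$. As $M$ is a direct factor of each $M_\ell$, we have $U=MC$. So $U/C$ is semisimple too, and $\Phi(U)\subset M\cap C$. It follows that $\Phi(U)$ is semisimple and central in $U$.

Replace $\G$ by $U$. The groups $\Phi(G_\ell)=\rho_\ell(\Phi(\G))$ are now central and semisimple. Apply Lemma 6 again, with $K_\ell=\Phi(G_\ell)$. The new group $U$ is open by Lemma 7. By b) and c), it is abelian and generated by semisimple subgroups, hence semisimple. Lemma 7, applied to the tied family on $U$, shows that $U$ is finite.

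\medskip
\n{\bf Lemma 9.} \emph{Suppose that the family is tied, that} (H) \emph{holds, and that $\Phi^t(\G)$ is abelian for some $t$. Then $\G$ has an open abelian subgroup.}

\n\emph{Proof.} Apply Lemma 6 with $K_\ell=\Phi^t(G_\ell)$. By Lemma 8, the normal subgroup $U$ is open. We have $\Phi^t(U)\subset\Phi^t(\G)\subset M$, so $\Phi^t(U)$ is central in $U$ by a). Replace $\G$ by $U$ and repeat the construction. This time the $K_\ell$ are central, and b) gives an open central subgroup.

\medskip
\n 7.3. \emph{The abelian case.}

\n{\bf Lemma 10.} \emph{Suppose that the family is tied and bounded, that} (H) \emph{holds, and that $\G$ is abelian and infinite. Then $\G$ has property} (O3).

\n\emph{Proof.} Let $Y$ be the character group of $\G$, and $Y_\ell$ the subgroup of characters belonging to $\ell$. Put
$$R=\Ker\Big(\bigoplus Y_\ell\to Y\Big).$$
Since the family is tied, $Y=\sum_{\ell'\ne\ell}Y_{\ell'}$ for every $\ell$. So the projections $R\to Y_\ell$ are surjective.

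If the $p$-primary part of $Y$ is non-zero, then $R$ has an element of order $p$, and this is a relation. As (O2) fails, this happens for finitely many $p$ only. Hence the $p$-primary part of $Y$ is infinite for some $p$. Fix such a $p$, and replace $Y$, $Y_\ell$ and $R$ by their $p$-primary parts. For $\ell\ne p$, the group $Y_\ell$ is now finite, since $G_\ell$ has an open pro-$\ell$-subgroup.

For $j\ge1$, let $C_j\subset Y$ be the set of components of those elements of $R$ which are killed by $p^j$. By Lemma 1 c), these are characters of the entanglement group of the family $\G\to G_\ell/G_\ell^{p^j}$. That group is finite by Lemma 8. So $C_j$ is finite. Since $Y$ is infinite and is generated by the components of elements of $R$, the group $R$ has elements of arbitrarily large order.

Let $r\in R$ have order $p^i$, with $i\ge j$. The components of $p^{i-1}r$ add up to $0$, so at least two of them are non-zero. Thus $r$ has a component $r_\ell$ of order $p^i$ with $\ell\ne p$. Then $p^{i-j}r_\ell$ is an element of $C_j\cap Y_\ell$ of order $p^j$. As $i$ grows, $\ell$ takes infinitely many values, because $Y_\ell$ is finite of order $\ge p^i$.

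Let $C'_j$ be the set of elements of $C_j$ which have order $p^j$ and belong to infinitely many primes. We have shown that $C'_j$ is finite and non-empty. Multiplication by $p$ maps $C'_{j+1}$ to $C'_j$, so the inverse limit of the $C'_j$ is non-empty. An element of it defines a surjection $\G\to\Z_p$ as in (O3).

\section*{\S8. Proof of Theorems 1 to 4.}

Throughout, $d=d(n)$ is the integer of Lemma 4.

\medskip
\n 8.1. \emph{Proof of Theorem 1.} Suppose that an open subgroup $U$ has one of the three properties. By Lemma 1 c), the entanglement group of the family restricted to $U$ is infinite. By Lemma 1 b), the original family is not almost independent.

Conversely, suppose that no open subgroup has any of them. The same then holds for the family $E\to E_\ell$, which is bounded and tied. Lemma 5, applied to this family, shows that $E(d)$ is abelian. By (4.2), so is $\Phi^t(E)$ for $t$ large. Lemma 9 gives an open abelian subgroup of $E$, and Lemma 10 shows that this subgroup is finite. Hence $E$ is finite.

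\medskip
\n 8.2. \emph{Proof of Theorem 2.} Let $\overline E_\ell$ be the quotient of $E_\ell$ by its largest normal pro-$\ell$-subgroup. It is a quotient of a finite subgroup of $\GL_n(\overline\F_\ell)$. The first assertion follows from:

\medskip
\n{\bf Lemma 11.} \emph{The map $E\to\prod\overline E_\ell$ is injective, and each $\overline E_\ell$ has property} (Jor$_m$) \emph{with $m=d^{\,1+dn^2}$.}

\n\emph{Proof.} The kernel has a pro-$\ell$ image in each $E_\ell$. These images have pairwise no common simple quotient, so the family $E\to E_\ell$ is independent on the kernel. As this family is tied, the kernel is trivial.

By Lemma 4, $\overline E_\ell$ has a normal subgroup $H$ of type $\ell$ and of index $\le d$. The largest normal $\ell$-subgroup of $H$ is normal in $\overline E_\ell$, hence trivial. So the quotient of $H$ by its centre $Z$ is a product of non-abelian simple groups. Since $E(d)$ is abelian, (4.1) shows that they have order $\le d$. By Lemma 3 there are at most $dn^2$ of them. Thus $Z$ is an abelian normal subgroup of $\overline E_\ell$ of index $\le m$.

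\medskip
For the converse, note that the irreducible complex representations of a group with property (Jor$_m$) have degree $\le m$. The given quotient of $\G$ is therefore $\G/\bigcap\Ker\sigma_i$, for countably many complex representations $\sigma_i$ with finite image and degree $\le m$. Each $\sigma_i$ is realizable over a number field, hence over $\Z_\ell$ for infinitely many $\ell$. Assign two such primes to each $\sigma_i$, all distinct, and take $\rho_\ell=\sigma_i$ for these two primes. Every $N'_\ell$ is then equal to $\bigcap\Ker\sigma_i$, as required.

\medskip
\n 8.3. \emph{Proof of Theorem 3.} The kernel of $\G_k\to\pi_1(X)$ is generated by the inertia groups at the points of $X$. A point of $X$ lies in $X[1/\ell]$ for all $\ell$ with at most one exception. By (NR), its inertia groups are therefore contained in some $N'_\ell$. Hence:

(8.3.1) \emph{Under} (NR) \emph{alone, $E$ is a quotient of $\pi_1(X)$.}

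\n Assertion a) now follows from Lemma 5 and Theorem 6 a).

Let $k'$ be a finite extension of $k$. The family restricted to $\G_{k'}$ satisfies (NR) for a suitable open subscheme of the normalization of $X$ in $k'$. By a), its entanglement group is finitely generated and its simple quotients have bounded order. So that group has only finitely many simple quotients. By Lemma 1 c), $\G_{k'}$ has neither (O1) nor (O2). Theorem 1 leaves only (O3), which is the condition in b).

\medskip
\n 8.4. \emph{Proof of Theorem 4.} Consider the family $\G_k\to\Gal(\Omega_\ell/k)$, indexed by all primes, and let $E$ be its entanglement group. This family need not be bounded, but it satisfies (NR) and (T$_e$).

The image of $\G_k(d)$ in $\Gal(\Omega_\ell/k)$ is a subdirect product of its images in the various $\Gal(k_\ell/k)$. These are of type $\ell$, with the same $d$ for all the families. By 6.2 the image is itself of type $\ell$. Lemma 5 then shows that $\G_k(d)$ has abelian image in $E$.

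By (8.3.1), $E$ is a quotient of $\pi_1(X)$. If $v\in S$ and $g\in W_v$, condition (T$_e$) gives $g^e\in N'_{p_v}$, so $g^e$ is trivial in $E$. By Theorem 6 b), $E$ is finite.

Let $k^*$ be the corresponding extension of $k$. The family is independent on $\G_{k^*}$, which means that the $k^*\Omega_\ell$ are linearly disjoint over $k^*$. The same then holds for their subfields $k^*k_\ell$, for any family as in the statement.

\section*{\S9. Proof of Theorem 5.}

\n 9.1. \emph{Small primes.} Take $m$ and $\overline E_\ell$ as in Lemma 11. Let $B_\ell$ be an abelian normal subgroup of $\overline E_\ell$ of index $\le m$. Call a prime \emph{small} if it is $\le m$, and \emph{large} otherwise.

The groups $\GL_n(\Z_\ell)$ have finite rank ([DSMS 99, chap.~5]). So there is an integer $r$, depending only on $n$, such that every subgroup of $\prod_{\ell\le m}\GL_n(\Z_\ell)$ is generated by $r$ elements. Let $E_0$ be the image of $E$ in the product of the $E_\ell$ with $\ell$ small. By (B$^0_n$), every subquotient of $E_0$ is generated by $r$ elements.

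\medskip
\n 9.2. \emph{The groups $A_\ell$.} Let $\ell\in L$ be large. Consider the inertia groups in $E$ at the places $v\notin S$ with $p_v=\ell$. Let $\Lambda_\ell$ be the normal subgroup of $E$ generated by their $q$-Sylow subgroups, for all small $q$. Let $A_\ell$ be the image of $\Lambda_\ell$ in $\overline E_\ell$.

\medskip
\n{\bf Lemma 12.} \emph{At most $mr$ of the groups $A_\ell$ are non-abelian.}

\n\emph{Proof.} By (ST$_\infty$), $\Lambda_\ell$ has trivial image in $E_{\ell'}$ for every large $\ell'\ne\ell$. Since the family $E\to E_\ell$ is tied, $\Lambda_\ell$ meets $\Ker(E\to E_0)$ trivially. These two normal subgroups therefore commute. So the conjugation action
$$E\to\prod_{\ell\ \mathrm{large}}\operatorname{Aut}(A_\ell)$$
factors through $E_0$. Its image contains $\prod\operatorname{Inn}(A_\ell)$, because $\Lambda_\ell$ induces all the inner automorphisms of $A_\ell$ and acts trivially on the other $A_{\ell'}$.

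The group $A_\ell$ is generated by elements whose orders are powers of small primes. If it is non-abelian, $\operatorname{Inn}(A_\ell)$ thus contains an element of small prime order $q$. By 9.1, a given $q$ arises in this way for at most $r$ primes $\ell$.

\medskip
\n 9.3. \emph{End of the proof.} Call $\ell\in L$ \emph{good} if it is large and $A_\ell$ is abelian. Put $f=m!$ and, for $\ell$ good,
$$B'_\ell=A_\ell\cdot B_\ell^{\,f}.$$
This is a normal subgroup of $\overline E_\ell$, and it is abelian. Indeed, for $a\in A_\ell$ and $b\in B_\ell$, the commutator $[b,a]$ lies in $A_\ell\cap B_\ell$, which is central in $A_\ell B_\ell$. Hence $[b^f,a]=[b,a]^f=[b,a^f]$, and this is trivial since $a^f\in B_\ell$.

By Lemma 3 a), the order of $B_\ell/B_\ell^{\,f}$ divides $f^{n^2}$. So the order of $\overline E_\ell/B'_\ell$ divides $f^{n^2+1}$, and it has only small prime factors.

The map $\G_k\to\overline E_\ell/B'_\ell$ is unramified at every $v\notin S$. If $p_v\ne\ell$, this is because the image of $I_v$ is an $\ell$-group. If $p_v=\ell$, it is because the $q$-Sylow subgroups of $I_v$, for $q$ small, map into $A_\ell$.

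Let $k_1$ be the compositum of the Galois extensions of $k$ of degree $\le f^{n^2+1}$ which are unramified at all finite places outside $S$. By the Hermite--Minkowski theorem, $k_1/k$ is finite, and it depends only on $k$, $S$ and $n$. For $\ell$ good, the map above factors through $\Gal(k_1/k)$.

Consider the elements of $E$ which map into $B'_\ell$ for every good $\ell$, and into $B_\ell$ for the remaining primes of $L$, of which there are at most $m+mr$. They form a normal subgroup of index at most
$$C(k,S,n)=m^{m(r+1)}\,[k_1:k].$$
This subgroup is abelian, since $E$ embeds in $\prod\overline E_\ell$. The theorem follows.

\begin{center}{\bf References}\end{center}

[BGP 18] G. B\"ockle, W. Gajda \& S. Petersen, \emph{Independence of $\ell$-adic representations of geometric Galois groups}, J. reine angew. Math. {\bf 736} (2018), 69--93.

[Ca 86] H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. ENS {\bf 19} (1986), 409--468.

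[CT 19] A. Cadoret \& A. Tamagawa, \emph{On the geometric image of $\F_\ell$-linear representations of \'etale fundamental groups}, Int. Math. Res. Not. (2019), 2735--2762.

[DSMS 99] J.D. Dixon, M.P.F. du Sautoy, A. Mann \& D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge Univ. Press, 1999.

[GLS 98] D. Gorenstein, R. Lyons \& R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, AMS, 1998.

[GP 13] W. Gajda \& S. Petersen, \emph{Independence of $\ell$-adic Galois representations over function fields}, Compositio Math. {\bf 149} (2013), 1091--1107.

[GS 64] E.S. Golod \& I.R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 28} (1964), 261--272.

[HH 09] S. Harada \& T. Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory {\bf 129} (2009), 2702--2712.

[KL 81] N.M. Katz \& S. Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. {\bf 27} (1981), 285--319.

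[LP 11] M.J. Larsen \& R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. {\bf 24} (2011), 1105--1158.

[Pe 16] S. Petersen, \emph{Group theoretical independence of $\ell$-adic Galois representations}, Acta Arith. {\bf 176} (2016); arXiv:1701.04757.

[RZ 10] L. Ribes \& P. Zalesskii, \emph{Profinite Groups}, second edition, Springer-Verlag, 2010.

[Se 13] J-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. {\bf 88} (2013), 541--554; arXiv:1006.2442.

[SGA 1] A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lect. Notes in Math. {\bf 224}, Springer-Verlag, 1971.

[SGA 7] A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lect. Notes in Math. {\bf 288}, Springer-Verlag, 1972.

\end{document}
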